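\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\elo}{\underline{\mathfrak e}}
\newcommand{\eup}{\overline{\mathfrak e}}
\newcommand{\bt}{\bar\tau}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The trichotomy without exponential mixing]{The trichotomy for escape rates and hitting times of unimodal maps without exponential mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demers and Todd showed that the local escape rate of a Misiurewicz--Thurston unimodal map takes one of three explicit forms. We replace finiteness of the critical orbit by the assumption that the derivative along it tends to infinity, at any speed. We prove that this assumption is necessary and sufficient for the trichotomy to hold on the critical orbit. Under it, outside a set of centres of Hausdorff dimension zero, hitting times obey the trichotomy, and the lower local escape rate is the minimum of the trichotomy value and the normalised decay rate of a single surviving interval.
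\end{abstract}

\maketitle

\section{Introduction and main results}

For many expanding systems with an invariant measure $\mu$, the rate of escape through a small ball $H$ is asymptotic to $\theta\mu(H)$, where $\theta=1$ unless the centre is periodic \cite{BY,KL,FP,HY}. The same constant, the extremal index, governs the time needed to hit $H$. In non-uniformly hyperbolic settings the formula for the escape rate has been obtained for large sets of centres by inducing, under exponential tail or large deviation assumptions \cite{BDT,PU,DT1,DHY}. Hitting time laws for maps with critical points are known at almost every centre with no assumption on the speed of mixing (see \cite{FFT}), and have been studied at special centres for Misiurewicz maps \cite{BF}.

The closest work to ours is \cite{DT2}. There Demers and Todd treat every centre for unimodal maps with a finite critical orbit, and find a third value of $\theta$ at the periodic spikes of the density. In this paper we determine how far their trichotomy extends. The critical point may be recurrent, and no Collet--Eckmann, summability or slow recurrence condition is imposed.

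As in \cite{DT2}, let $f:[0,1]\to[0,1]$, $f(0)=f(1)=0$, be S-unimodal:
\begin{itemize}
\item $f$ has a single critical point $c$ and is $C^2$ away from it;
\item $f(x)=f(c)-A_0|x-c|^\ell$ near $c$, where $\ell>1$ and $A_0>0$;
\item $|Df|^{-1/2}$ is convex on either side of $c$.
\end{itemize}
Put $c_n=f^n(c)$, $I=[c_2,c_1]$ and $D_n=|Df^{n-1}(c_1)|$. Throughout we assume that $f:I\to I$ is locally eventually onto, as is also used in \cite[Section~2]{DT2}, and that its periodic points are repelling. Our main hypothesis is the \emph{large derivatives} condition
\begin{equation}\tag{LD}\label{LD}
\lim_{n\to\infty}D_n=\infty .
\end{equation}
Under it, $f|_I$ has a unique absolutely continuous invariant probability measure (acip) $\mu$; see \cite{BRSS,RS} or Section~\ref{sec:induce}.

Let $H_\ve=H_\ve(z)=(z-\ve,z+\ve)$ and $S_n(H)=\{x\in I:f^jx\notin H\text{ for }0\le j<n\}$. Denote by $\elo(H)$ and $\eup(H)$ the lower and upper limits of $-\frac1n\log\mu(S_n(H))$. The \emph{local escape rate} $\esc(z)$ is the common limit of $\elo(H_\ve)/\mu(H_\ve)$ and $\eup(H_\ve)/\mu(H_\ve)$ as $\ve\to0$, if there is one. If $z$ has prime period $p$, write $\lambda_z=|Df^p(z)|$. Set
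\[
\theta(z)=\begin{cases}
1&\text{if $z$ is not periodic},\\
1-\lambda_z^{-1}&\text{if $z$ is periodic and $z\notin\orb(c_1)$},\\
1-\lambda_z^{-1/\ell}&\text{if $z$ is periodic and $z\in\orb(c_1)$}.
\end{cases}
\]
Theorem~1.1 of \cite{DT2} states that $\esc(z)=\theta(z)$ for all $z\in I$ if $\orb(c)$ is finite.

Call $z\in I$ \emph{regular} if $\mu(H_{u\ve})/\mu(H_\ve)\to u^\beta$ as $\ve\to0$ for every $u>0$, where $\beta=1/\ell$ if $z\in\orb(c_1)$ and $\beta=1$ otherwise.

\begin{proposition}\label{prop:reg}
Assume \eqref{LD}. Every point of $\orb(c)$ is regular. So is every $z\in I$ for which there is $\xi>0$ with
\begin{equation}\label{eq:dioph}
|c_n-z|\ge\min\big\{n^{-1/\xi},\,D_n^{-1/(\ell-1+\xi)}\big\}\quad\text{for all large }n.
\end{equation}
Hence the points which are not regular form a subset of $\overline{\orb(c)}\setminus\orb(c)$ of Hausdorff dimension zero.
\end{proposition}

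When derivatives grow slowly, one interval can avoid the hole for long enough to determine the escape rate by itself. We measure this by
\[
\sigma(H)=\liminf_{n\to\infty}-\frac1n\log\sup\{\mu(J):J\subset S_n(H)\text{ an interval}\}.
\]
To bound $\sigma$ in terms of the critical orbit, let $n_z(\ve)=\inf\{n\ge0:c_n\in H_\ve\}\le\infty$ and
\[
\kappa_z(\ve)=\inf\Big\{\frac{\max(1,\log D_{s+1})}{s}:s\in\mathbb N,\ 1\le s\le2n_z(\ve)+1\Big\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{LD} and let $z$ be regular. Then $\limsup_{\ve\to0}\eup(H_\ve)/\mu(H_\ve)\le\theta(z)$, and
\begin{equation}\label{eq:main}
\liminf_{\ve\to0}\frac{\elo(H_\ve)}{\mu(H_\ve)}=\min\Big\{\theta(z),\ \liminf_{\ve\to0}\frac{\sigma(H_\ve)}{\mu(H_\ve)}\Big\}.
\end{equation}
Thus $\esc(z)=\theta(z)$ if and only if $\liminf_{\ve\to0}\sigma(H_\ve)/\mu(H_\ve)\ge\theta(z)$. This is the case whenever
\begin{equation}\label{eq:crit}
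\kappa_z(\ve)/\mu(H_\ve)\to\infty\quad\text{as }\ve\to0 .
\end{equation}
\end{theorem}

Condition \eqref{eq:crit} holds for every $z\in\orb(c)$, and for every $z$ if $f$ is Collet--Eckmann, since in these cases $\kappa_z$ is bounded below. If $\orb(c)$ is finite, all points are regular and we recover the theorem of \cite{DT2}. Our second result shows that \eqref{LD} cannot be weakened.

\begin{theorem}\label{thm:iff}
Suppose that $f|_I$ has an ergodic acip $\mu$ with positive Lyapunov exponent. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ satisfies \eqref{LD};
\item[(b)] $\esc(z)=\theta(z)$ for every $z\in\orb(c)$;
\item[(c)] $\esc(c)=1$.
\end{enumerate}
\end{theorem}

For $C^3$ maps with negative Schwarzian derivative, every acip is ergodic with positive exponent \cite{BL}.

\begin{remark}\label{rem:fib}
Both terms in \eqref{eq:main} can matter for the same map. The quadratic Fibonacci map satisfies \eqref{LD} by \cite[Lemma~5.9]{LM}, so $\esc=1$ on $\orb(c)$, which is dense in the Cantor set $\omega(c)$. If $u_k$ are the Fibonacci numbers, then by \cite{LM} the interval $[c,c_{u_k}]$ has length at least $e^{-Ck^2}$, and its first $u_{k-1}$ images approach $\omega(c)$ as $k\to\infty$. Hence $\esc=0$ outside $\omega(c)$.
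\end{remark}

\subsection{Hitting time statistics}
Let $R_E(x)=\inf\{k\ge1:f^kx\in E\}$. Following \cite{BDT}, for $\alpha,t>0$ put
\[
L_{\alpha,t}(z)=\lim_{\ve\to0}\frac{-1}{t\mu(H_\ve)^{1-\alpha}}\log\mu\big(R_{H_\ve}\ge t\mu(H_\ve)^{-\alpha}\big).
\]

\begin{theorem}\label{thm:HTS}
Assume \eqref{LD} and let $z$ be regular. Then $L_{\alpha,t}(z)=\theta(z)$ for all $t>0$ and $0<\alpha\le1$, and for all $\alpha>0$ if \eqref{eq:crit} holds. Conversely, in the setting of Theorem~\ref{thm:iff}, if $L_{1,t}(c)=1$ for all $t>0$, then \eqref{LD} holds.
\end{theorem}

This contains \cite[Theorem~1.2]{DT2}. We do not compute the limits at points which are not regular; Remark~\ref{rem:irr} shows that some exceptional set is unavoidable.

\subsection{Structure of the paper}
Sections~\ref{sec:pull} and \ref{sec:induce} build an inducing scheme. They rest on known ideas: backward contraction and its equivalence with \eqref{LD} \cite{BRSS,LS}, the expansion estimate of \cite{S}, and the counting of bad pullbacks \cite{PR,RS}. We give proofs because our maps are only $C^2$, and because we need backward contraction at arbitrary centres and a weighted count. Section~\ref{sec:holes} rules out short returns and proves Proposition~\ref{prop:reg}. Section~\ref{sec:surv} estimates the measure of the surviving set. Section~\ref{sec:complete} deduces everything which follows from \eqref{LD}, and Section~\ref{sec:converse} proves the converses.

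Notation: $|E|$ is the Lebesgue measure of $E$, and $B_\delta=H_\delta(c)$. We write $x\lesssim y$ for $x\le Cy$, where $C$ does not depend on the scale or time in question, and $O(\ve^\infty)$ for a quantity which is $O(\ve^q)$ for every $q$.

\section{Pullback structure}\label{sec:pull}

We use two standard tools \cite{MS}. The first is Ma\~n\'e's theorem. For each $\delta>0$ there is $\lambda>1$ such that $|Df^n(x)|\gtrsim\lambda^n$ on $S_n(B_\delta)$. Moreover $|S_n(B_\delta)|\lesssim\lambda^{-n}$, and $f^n$ has bounded distortion on intervals in $S_n(B_\delta)$.

The second is the Koebe principle. If $g$ is an inverse branch of $f^n$ on $H_r(y)$, then $|Dg|^{-1/2}$ is concave. So for $M\ge2$ the distortion of $g$ on $H_{r/M}(y)$ is $1+O(1/M)$. Also, for an interval $J\subset H_{r/M}(y)$, the set $g(H_r(y))$ contains a neighbourhood of $g(J)$ of radius $\gtrsim r|Dg(y)|\gtrsim M|g(J)|$.

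Let $T$ be a small open interval.\footnote{If $c_1=1$, we extend $f$ slightly beyond $[0,1]$ by M\"obius maps in order to pull back balls about $0$ and $1$.} A \emph{pullback} of $T$ of order $n$ is a component of $f^{-n}T$. If $f^nx\in T$, let $T_j$ be the component of $f^{-(n-j)}T$ containing $f^jx$. The pullback $T_0$ is \emph{univalent} if $c\notin T_j$ for $0\le j<n$; then $f^n:T_0\to T$ is a diffeomorphism. Otherwise let $j<n$ be the last time with $c\in T_j$. We call $Y_s=T_j$ the \emph{child} of $T$ of time $s=n-j$. It is a small interval centred at $c$, and $f^{s-1}$ has an inverse branch $g_s$ on $T$ with $g_s(c_s)=c_1$.

Suppose that $T=H_{2r}(y)$, $x\in Y_s$ and $f^sx\in H_r(y)$. Concavity gives $|Dg_s|\le16/D_s$ between $c_s$ and $f^sx$. Therefore
\begin{equation}\label{eq:child}
|x-c|\lesssim(r/D_s)^{1/\ell},\qquad\text{and}\qquad|x-c|\lesssim rD_{s+1}^{-1/\ell}\quad\text{if }y=c.
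\end{equation}

Let $\rho(\delta)$ be the supremum of those $\delta'\ge0$ with $f^s(B_{\delta'})\subset B_\delta$ for some $s\ge1$. A \emph{$d$-excursion} is an orbit $x,\dots,f^nx$, $n\ge1$, whose ends lie in $\overline{B_d}$ and whose other points lie outside $B_d$. Its \emph{gain} is $G=A_0\ell d^{\ell-1}|Df^{n-1}(fx)|$.

\begin{lemma}\label{lem:equiv}
The following are equivalent: {\rm(a)} \eqref{LD}; {\rm(b)} $\rho(\delta)=o(\delta)$; {\rm(c)} the gains of $d$-excursions tend to infinity uniformly as $d\to0$. They imply, for fixed $M$ and small $\delta$:
\begin{enumerate}
\item[(U)] if $J$ is an interval or a point, $f^nJ\subset B_{M\delta}$, and none of $J,\dots,f^{n-1}J$ is contained in $B_{\delta/M}$, then the pullback of $B_{M\delta}$ of order $n$ containing $J$ is univalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Let $s\ge1$ be minimal with $f^s(B_{\delta'})\subset B_\delta$, and let $j<s$ be the last time at which the pullback of $B_{2\delta}$ along this orbit contains $c$. Since $c$ is not periodic, $s-j\to\infty$ as $\delta\to0$. So $f^j(B_{\delta'})\subset B_{o(\delta)}$ by \eqref{eq:child}. Minimality forces $j=0$, which proves (b). Property (U) follows from (b), as the children of $B_{M\delta}$ lie in $B_{\delta/M}$.

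Assume (b) and take a $d$-excursion. By (U), the pullback of $B_{Md}$ containing $fx$ is univalent. It does not contain $f(B_d)$, since $\rho(Md)<d$. By Koebe, $|Df^{n-1}(fx)|\gtrsim Md^{1-\ell}$, which gives (c).

Assume (c), and fix $\delta_*$ so that $G\ge10$ for $d\le\delta_*$. Mark the times $k\in[0,s]$ with $|c_k-c|\le\delta_*$ and $|c_k-c|\le|c_i-c|$ for $k<i\le s$. Consecutive marked times $k<k'$ bound a $|c_{k'}-c|$-excursion. By the chain rule, $D_{s+1}$ is the product of their gains and of the derivative along a final stretch outside $B_{\delta_*}$. So $D_{s+1}$ is large if one of $c_1,\dots,c_s$ is very close to $c$. Otherwise Ma\~n\'e's theorem applies.
\end{proof}

We assume \eqref{LD} until the end of Section~\ref{sec:complete}. An open interval $U$ is \emph{nice} if the forward orbit of $\partial U$ avoids $U$. If two pullbacks of a nice interval meet, the one of lower order contains the other.

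\begin{lemma}\label{lem:BC}
Let $z$ be a nonperiodic interior point of $I$.
\begin{enumerate}
\item[(a)] Intervals $J\subset H_r$ with $f^nJ\subset H_r$ for some $n\ge1$ have length $o(r)$, uniformly as $r\to0$.
\item[(b)] For fixed $M\ge2$ and small $r$ there is an open interval $U(r)$, with $H_r\subset U(r)\subset H_{2r}$, such that $f^n(\partial U(r))\cap H_{Mr}=\emptyset$ for all $n\ge1$. If $z=c$, it can be taken symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $J\subset I$ put
\begin{equation}\label{eq:depth}
d(J)=\min_{i\ge0}\ \sup_{x\in J}|f^ix-c| .
\end{equation}
Suppose that (a) fails along a sequence $r\to0$, with $|J|\ge\eta r$. Let $d=d(J)$ be attained at time $i$. The intervals $f^jJ$, $j\le n$, have length $o(1)$, because $f$ is locally eventually onto. If $d$ stays bounded below, they avoid $B_{d/2}$, so $n$ is bounded by Ma\~n\'e's theorem. This makes $z$ periodic. We may therefore assume $d\to0$.

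Fix $M$ large in terms of $\eta$. By (U), the pullback of $B_{Md}$ of order $i$ containing $J$ is univalent. By Koebe, the corresponding pullback of $B_{Md/2}$ contains $H_r$, so $f^i$ has bounded distortion on $H_r$. For $J'=f^iJ$ we obtain $f^nJ'\subset f^iH_r\subset B_{Cd/\eta}$ and $|f^nJ'|\le C|J'|/\eta$. No image of $J'$ lies in $B_{d/2}$. So the pullback of $B_{Md}$ of order $n$ containing $J'$ is univalent, and in particular misses $c$. Koebe now gives $|Df^n|\gtrsim M$ on $J'$, a contradiction.

For (b), take a closed interval $J\subset H_{3Mr}$ with $|J|\ge r$. At the first time $n\ge1$ that $f^nJ$ meets $H_{Mr}$, it is not contained in $H_{3Mr}$, by (a). So it contains a component of $\overline{H_{2Mr}}\setminus H_{Mr}$, to which the same argument applies. A nested intersection gives a point of $J$ whose forward images avoid $H_{Mr}$. Apply this to $[z+r,z+2r]$ and $[z-2r,z-r]$.
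\end{proof}

\begin{lemma}\label{lem:growth}
For every $\eta>0$ and every interval $J\subset I$, we have $f^nJ=I$ when $n\ge C_\eta|J|^{-\eta}$. Moreover $|f^nJ|\gtrsim|J|^\ell$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $b(d)$ be the infimum of $n^{-1}\log G$ over $d'$-excursions with $d\le d'\le\delta_*$. It is positive by Ma\~n\'e's theorem. If $d'\in[d/2,d]$, the visits to $B_d$ cut a $d'$-excursion into $d$-excursions, whose gains $G_i$ satisfy $G\ge\prod2^{1-\ell}G_i\ge\prod G_i^{1-o(1)}$. Hence $b(d/2)\ge(1-o(1))b(d)$, and $b(d)\ge d^\eta/C_\eta$.

Let $x\in S_n(B_\delta)$ and $d_k=|f^kx-c|$. Mark $k\in[0,n]$ if $d_k\le\delta_*$ and $d_k$ is the minimum of $d_0,\dots,d_k$ or of $d_k,\dots,d_n$. Consecutive marked times $k<k'$ bound a $d$-excursion with $d=\max(d_k,d_{k'})\ge\delta$, along which the derivative is $(d_k/d)^{\ell-1}G$. The factors $d_k/d$ equal $1$ before the closest approach to $c$ and telescope afterwards. Applying Ma\~n\'e's theorem to the initial and final stretches,
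\begin{equation}\label{eq:exp}
|Df^n(x)|\gtrsim\min(1,\delta/d_n)^{\ell-1}\exp(\delta^\eta n/C_\eta).
\end{equation}

We may assume $J$ is small. Put $\delta=|J|/K$, with $K$ a large constant. The first image of $J$ which meets $B_\delta$ is not contained in $B_{2\delta}$, by \eqref{eq:exp}. So it contains a component of $B_{2\delta}\setminus B_\delta$. By Lemma~\ref{lem:BC}(a), the first image of this component which meets $B_\delta$ contains a component of $B_{4\delta}\setminus B_{2\delta}$. Continue, doubling the scale, until it is of order one; a bounded number of further iterates then covers $I$. By \eqref{eq:exp}, the stage at scale $\delta'$ takes time at most $C_\eta\delta'^{-2\eta}$, and all lengths during it are $\gtrsim\delta'^\ell$. Summing over the stages proves the lemma.
\end{proof}

\begin{lemma}\label{lem:children}
There is $M\ge8$ such that, for $z=c$, the children $Y^1,Y^2,\dots$ of $U(\delta)$, listed in order of time, satisfy $|Y^i|\le o(\delta)2^{-i}$.
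\end{lemma}

\begin{proof}
We know $|Y^1|=o(\delta)$. Let $s$ be the time of $Y^i$. Then $f^sY^{i+1}$ lies in the first return domain $P$ of $U=U(\delta)$ which contains $c_s$. By (U), either $P\subset B_{\delta/M}$, or the return branch on $P$ extends univalently onto $B_{M\delta}$. In the second case the extended domain misses $\partial U$, so lies in $U$. Either way, $U$ contains a neighbourhood of $P$ of radius $\gtrsim M|P|$. Applying Koebe to $g_s$ gives $|Y^i|^\ell\gtrsim M|Y^{i+1}|^\ell$.
\end{proof}

\section{The inducing scheme}\label{sec:induce}

Fix $\zeta\in(0,1/10)$ and then a small $\delta_0$. Let $V_k=B_{r_k}=U(4^{-k}\delta_0)$ be as in Lemma~\ref{lem:children}, so that $1/8\le r_{k+1}/r_k\le1/2$. Put $V=V_1$. The forward images of $\partial V$ avoid $V_0$.

A time $n\ge1$ is \emph{good} for $x\in V$ if $f^nx\in V$ and the pullback of $V_0$ of order $n$ containing $x$ is univalent. This pullback lies in $V$. By niceness, the good times up to $n$ are the same for all points of a pullback of $V$ of order $n$. Let $\tau$ be the first good time and $F=f^\tau$. The domain of $F$ is a disjoint union of intervals $X$, its \emph{branches}, each mapped onto $V$. All inverse branches of all iterates of $F$ extend to $V_0$.

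\subsection{Orbits without a good time}
For $j\ge1$, a \emph{$j$-piece} of order $m\ge0$ is an interval $Z\subset V$ which is the intersection of $f^{-m}V_j$ with a lap of $f^m$, and which has no good time in $[1,m]$. Pieces of different orders are counted separately.

Suppose $m\ge1$. Then the pullback of $V_0$ containing $Z$ is not univalent. Let $k<j$ be maximal such that the pullback of $V_k$ is not univalent, and let $Y_s$ be the child of $V_k$ through which it passes. Let $V_i$, $i=i(k,s)$, be the smallest level containing $Y_s\cap f^{-s}V_{k+1}$. Then $Z$ lies in an $i$-piece $Z'$ of order $m-s$. Define weights by $\omega(Z)=D_{s+1}\omega(Z')$, with $\omega=1$ for pieces of order $0$.

\begin{lemma}\label{lem:pieces}
If $\delta_0$ is small, then $\sum_Z\omega(Z)^{\zeta/4\ell}|Z|^\zeta\le1$, the sum being over all $1$-pieces.
\end{lemma}

\begin{proof}
The data $Z',j,k,s$ determine at most two pieces $Z$. Also $|Z|\lesssim(r_j/r_k)|Z'|$. This is trivial if $k\ge j-2$; otherwise the pullback of $V_{k+1}$ is univalent and lies in $Z'$, and Koebe applies. By \eqref{eq:child}, $r_i\lesssim\min(|Y_s|,r_kD_{s+1}^{-1/\ell})$. So by Lemma~\ref{lem:children}, as $\delta_0\to0$,
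\[
\sum_sD_{s+1}^{\zeta/4\ell}r_{i(k,s)}^{\zeta/2}\lesssim r_k^{\zeta/4}\sum_s|Y_s|^{\zeta/4}=o(r_k^{\zeta/2}).
\]
Let $\Xi_j^n$ be the sum of $\omega^{\zeta/4\ell}|Z|^\zeta$ over $j$-pieces of order at most $n$. If $\Xi_i^{n-1}\le r_i^{\zeta/2}$ for all $i$, then
\[
\Xi_j^n\le(2r_j)^\zeta+o(1)\sum_{k<j}(r_j/r_k)^\zeta r_k^{\zeta/2}\le r_j^{\zeta/2}.
\]
The lemma follows by induction on $n$.
\end{proof}

Almost every point of $V$ returns to $V$ infinitely often, and lies in finitely many $1$-pieces. Hence $\tau<\infty$ almost everywhere.

\begin{lemma}\label{lem:families}
The branches can be divided into families. Each family is contained in an interval $W\subset V$ and has a time $m=m_W$, less than $\tau$ on its branches, with $f^mW\subset V$. Writing $X\in W$ for membership of the family, there is $\chi_0>0$ such that:
\begin{enumerate}
\item[(a)] $\sum_W|W|^{2\zeta}<\infty$;
\item[(b)] $\sum_{X\in W}|X|e^{\chi_0(\tau(X)-m)}\lesssim|W|^{1-\zeta}$;
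\item[(c)] for each $X\in W$ there is $n\le\tau(X)$ with $|f^nW|\gtrsim1$, such that $|Df^k|\lesssim|W|^{-1}$ on $W$ for all $k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m<\tau(X)$ be the last time with $f^mX\subset V$, and let $Z\supset X$ be the $1$-piece of order $m$. Then $f^mX$ is a first return domain of $V$, and its extension to $V_0$ lies in a component $Q$ of $f^mZ\setminus\{c\}$. So $\operatorname{dist}(f^mX,\partial Q)\gtrsim|f^mX|$. Cover $Q$ by intervals $P_i$, $i\in\mathbb Z$, with $|P_i|\asymp\operatorname{dist}(P_i,\partial Q)\asymp2^{-|i|}|Q|$, which overlap enough for each such $f^mX$ to lie in one of them. Assign $X$ to one corresponding interval $W=Z\cap f^{-m}P_i$. By Koebe, $f^k$ has bounded distortion on $W$ for $k\le m+1$.

Lemma~\ref{lem:growth} gives $|P_i|\gtrsim|W|^\ell$. So $|W|^{2\zeta}\lesssim|Z|^\zeta2^{-|i|\zeta/\ell}$, which proves (a). By Ma\~n\'e's theorem, for some $\lambda>1$ the branches with $\tau-m>k$ fill a proportion of $W$ which is
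\[
\lesssim\min(1,\lambda^{-k}/|P_i|)\lesssim\lambda^{-k\zeta/\ell}|W|^{-\zeta}.
\]
This proves (b). For (c), let $n>m$ be the first time with $|f^nW|\ge r_1/2$. Then $n\le\tau(X)$. For $m<k<n$ the interval $f^kW$ has a point outside $V$, so it avoids $B_{r_1/2}$. The distortion therefore stays bounded up to time $n$.
\end{proof}

\subsection{The invariant measure}
For $X\in W$ we have $|X|\gtrsim|W|\,\|Df\|_\infty^{m-\tau}$, and $\tau\le C_\eta|X|^{-\eta}$ by Lemma~\ref{lem:growth}. So Lemma~\ref{lem:families}(a),(b) give $\eta_0\in(0,1)$ with
\begin{equation}\label{eq:moments}
\sum_X\tau(X)^q|X|^{1-\eta_0}<\infty\quad\text{for every }q.
\end{equation}
By Lemma~\ref{lem:BC}(a) and Koebe, $|DF|\ge2$ if $\delta_0$ is small. Thus $F$ is a full-branched Gibbs--Markov map. It has an ergodic invariant probability $\nu$ with Lipschitz density bounded away from zero. With $\bt=\int\tau\,d\nu$, the formula
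\begin{equation}\label{eq:proj}
\bt\,\mu(E)=\int\#\{0\le j<\tau(x):f^jx\in E\}\,d\nu(x)
\end{equation}
defines an ergodic acip. Its density is bounded below on $V$, hence on $I$, so it is the only acip. For an interval $J$ and $j<\tau(X)$, Lemma~\ref{lem:growth} gives $|X\cap f^{-j}J|\lesssim|X|^{1-\eta_0}|J|^{\eta_0/\ell}$. So there is $a\in(0,1)$, fixed from now on, with
\begin{equation}\label{eq:holder}
|J|\lesssim\mu(J)\lesssim|J|^a\quad\text{for all intervals }J\subset I.
\end{equation}

A \emph{cell} is an interval in $I$ which a branch of the first entry map to $V$ (time $0$ allowed) sends onto a cylinder of $F$. By (U), a cell is a univalent pullback of $V$, with bounded distortion.

\begin{lemma}\label{lem:cells}
There is $C_1$ such that, for small $r$, all of $I$ except a set of measure $O(r^2)$ is covered by disjoint cells with lengths in $[r^{C_1},r^2]$.
\end{lemma}

\begin{proof}
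Use cylinders of depth $n=\lceil C\log(1/r)\rceil$, so that the cells have length at most $r^2$. By Ma\~n\'e's theorem and \eqref{eq:moments}, for some $\eta>0$ the $(1-\eta)$th powers of their lengths have sum at most $C^n$. The cells shorter than $r^{C_1}$ thus have total length at most $C^nr^{C_1\eta}$.
\end{proof}

We also use standard facts about Gibbs--Markov maps; see \cite{AD}. The partition into branches is exponentially $\psi$-mixing. So for $\tau_L=\sum_{i<L}\tau\circ F^i$, \eqref{eq:moments} and the usual moment inequality for such sequences give
\begin{equation}\label{eq:burk}
\|\tau_L-\bt L\|_{L^q(\nu)}\le C_q\sqrt L\quad\text{for every }q\ge2.
\end{equation}
The normalised transfer operator $\mathcal P$ has a spectral gap on Lipschitz functions, and $\varphi\mapsto\mathcal P^L(1_Q\varphi)$ has norm $\lesssim\nu(Q)$ for each $L$-cylinder $Q$. Let $w\ge0$ be constant on $L$-cylinders, with $\Delta=\int|w-1|\,d\nu$ small. Then $\mathcal P^L(w\,\cdot)$ is within $O(\Delta)$ of $\mathcal P^L$ in operator norm. First order perturbation of the leading eigenvalue gives, uniformly in $L,k\ge1$,
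\begin{equation}\label{eq:pert}
\int\prod_{i<k}w\circ F^{iL}\,d\nu=(1+O(\Delta))\Big(\int w\,d\nu+O(\Delta^2)\Big)^k .
\end{equation}

\section{Short returns and the measure of the holes}\label{sec:holes}

\subsection{Short returns}
For $H=H_\ve(z)$, put $H^*=H\setminus f^{-p}H$ if $z$ has prime period $p$, and $H^*=H$ if $z$ is not periodic.

\begin{proposition}\label{prop:short}
There is $b\in(0,a/4]$ such that, whenever $z\in I$ is periodic or an interior point of $I$,
\[
|\{x\in I\cap H^*:R_H(x)\le\ve^{-b}\}|=o(\ve).
\]
\end{proposition}

\begin{proof}
Write $N=\ve^{-b}$. If $z$ is periodic, some $f^{kp}$ expands $H$ with bounded distortion to a small fixed size, and points of $H^*$ do not return before time $kp$. The proportion which returns by time $N$ is $\lesssim N\mu(H)\to0$. Now let $z$ be nonperiodic.

\emph{Step 1: a reduction.} Take $U=U(r)$ from Lemma~\ref{lem:BC}(b), with $M=4$, and let $0<b'\le1/2$. Call $x\in U$ \emph{critical} if $R_U(x)\le r^{-b'}$ and the pullback of $H_{4r}$ along the first return of $x$ is not univalent. We show that if the critical points have measure $o(r)$, then the conclusion holds with $b=ab'/2$.

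Fix a large $K$. Put $\ve_k=K^{n-k}\ve$ and $U_k=U(\ve_k)$ for $0\le k\le n$, where $\ve^{a/2}/K<\ve_0\le\ve^{a/2}$. Then $N\le\ve_k^{-b'}$. Say that $x\in U_k$ is \emph{released from $U_k$} at time $j\ge1$ if $f^jx\in U_0$ and the corresponding pullback of $H_{4\ve_0}$ is univalent and contained in $U_k$. Let $Q_k$ be the set of $x\in U_k$ with $R_{U_k}(x)\le N$ which are not released from $U_k$ at any time $j\le R_{U_k}(x)$. Since $U_0$ is nice, $Q_k$ is a union of return domains of $U_k$. Put $q_k=|Q_k|/|U_k|$. Points of $Q_0$ are critical, so $q_0=o(1)$.

Let $x\in Q_{k+1}$, and let $x_1,x_2$ be its first two returns to $U_k$. Discard the $x$ which are critical for $U_k$, and the return domains of $U_k$ which contain a point of $\partial U_{k+1}$. By Lemma~\ref{lem:BC}(a), this removes measure $o(\ve_{k+1})$. For the remaining $x$, a release of $x_1$ from $U_k$ is a release of $x$ from $U_{k+1}$. Hence $x_1\in U_{k+1}\cup Q_k$. In the same way, if $x_1\notin U_{k+1}$ and $x_1$ is not critical, then $x_2\in U_{k+1}\cup Q_k$. The noncritical return branches used here map onto $U_k$ with universally bounded distortion. Therefore
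\[
q_{k+1}\le o(1)+C\big(K^{-1}+q_k(K^{-1}+q_k)\big)\le C_0(K^{-1}+q_k^2),
\]
uniformly in $k$, with $C_0$ independent of $K$. If $K\ge4C_0^2$, induction gives $q_n\le2C_0/K$.

A point $x\in H\setminus Q_n$ with $R_H(x)\le N$ is released from $U_n$ by time $R_H(x)$. The pullbacks of $U_0$ given by first releases are disjoint subintervals of $U_n$, with bounded distortion. In each, the proportion which visits $H$ within $N$ steps of release is $\lesssim N\mu(H)/\ve_0\to0$. As $K$ is arbitrary, the reduction is proved.

\emph{Step 2: $z=c$.} By (U), the critical points of $U(r)$ lie in $B_{o(r)}$. So the conclusion holds at $c$ with exponent $a/4$.

\emph{Step 3: general $z$.} Take $b'=a/(8\ell)$. We may assume that $H_{4r}$ has children; let $B_\delta$ be their union. Critical points visit $B_\delta$ within $r^{-b'}$ steps. Lemma~\ref{lem:growth} gives $\delta\lesssim r^{1/\ell}$. With $d=d(H_{4r})$ as in \eqref{eq:depth}, every child is mapped into $\overline{B_d}$ by some positive iterate. So Lemma~\ref{lem:equiv}(b) and $\delta\to0$ give $\delta=o(d)$.

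Fix $K$ and a nice interval $B_{K\delta}\subset V'\subset B_{2K\delta}$. By (U), the first entry branches to $V'$ extend univalently onto $B_{M\delta}$, for any fixed $M$. Those whose domains meet $U(r)$ have length $o(r)$. Indeed, otherwise Koebe would show that an iterate maps $H_{4r}$ into $B_{M\delta}$ for some fixed $M$, contrary to $\delta=o(d)$.

Now $r^{-b'}\le(2K\delta)^{-a/4}$ for small $r$. By Step 2, the proportion of $V'$ which lies in $B_\delta$ or returns to $V'$ within $r^{-b'}$ steps is at most $K^{-1}+o(1)$. By bounded distortion of the entry branches, the critical points have measure $\lesssim(K^{-1}+o(1))r$. Step 1 completes the proof.
\end{proof}

\subsection{The contribution from children}
The next lemma holds for any acip on $I$, and does not use \eqref{LD}.

\begin{lemma}\label{lem:decomp}
Let $T$ be a small open interval with children $Y_s$. There is $\varphi_T\ge0$ such that
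\begin{equation}\label{eq:decomp}
\mu(E)=\int_E\varphi_T\,dx+\sum_s\mu(Y_s\cap f^{-s}E)\quad\text{for measurable }E\subset T,
\end{equation}
and $\varphi_T$ is either zero or satisfies the Koebe distortion bounds of an inverse branch on $T$.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the union of the univalent pullbacks of $T$ of order $n$. Sorting the other points of $f^{-n}E$ by child, and using invariance,
\[
\mu(E)=\mu(\Omega_n\cap f^{-n}E)+\sum_{s\le n}\mu(Y_s\cap f^{-s}E).
\]
The first term decreases to a measure $\varphi_T\,dx$. The components of $\Omega_n$ meet $I$ in intervals whose lengths tend to zero uniformly. Replace the density of $\mu$ by its mean on each component contained in $I$, and by zero on the others, of which at most two meet $I$. This changes it by $o(1)$ in $L^1(\Omega_n)$. So $\varphi_T$ is an $L^1$ limit of positive combinations of functions $|Dg|$, with $g$ an inverse branch on $T$.
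\end{proof}

\begin{lemma}\label{lem:atc}
Put $u(\delta)=\mu(B_\delta)$. Then $u(\delta')\lesssim(\delta'/\delta)^au(\delta)$ for small $\delta'\le\delta$. Moreover $\mu(E)/u(\delta)-|E|/2\delta\to0$ as $\delta\to0$, uniformly in $E\subset B_\delta$. In particular $c$ is regular, and $u(\delta)=\delta^{1-o(1)}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:decomp} to $U(\delta/2)$. For fixed $K\ge4$, Lemma~\ref{lem:children} gives
\[
u(\delta/K)\le CK^{-1}u(\delta)+\sum_iu(o(\delta)2^{-i}).
\]
The quantity $u^*(\delta)=\sup_{\delta'\le\delta}u(\delta')\delta'^{-a}$ is finite by \eqref{eq:holder}. For $K$ large and $\delta$ small we get $u^*(\delta/K)\le u^*(\delta)/2$. So the supremum may be taken over $[\delta/K,\delta]$, and $u^*(\delta)\le K^au(\delta)\delta^{-a}$. This is the first claim.

It follows that, for any fixed $K$, the measures of the children of $U(K\delta)$ have sum $o(u(\delta))$. The function $\varphi_{U(K\delta)}$ has distortion $1+O(1/K)$ on $B_\delta$. This gives the second claim.
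\end{proof}

\begin{lemma}\label{lem:shortmu}
For $z$ as in Proposition~\ref{prop:short}, $\mu(H^*\cap\{R_H\le\ve^{-b}\})=o(\mu(H_{2\ve}))$.
\end{lemma}

\begin{proof}
Let $E$ be the part of this set in $I$, so that $|E|=o(\ve)$. Apply \eqref{eq:decomp} with $T=H_{2\ve}$. The integral is $o(\mu(T))$. The image $f^sY_s$ is the part of $T$ on one side of $c_s$. If it meets $H$, it contains an interval of length $\ve/2$ in $H_{3\ve/2}$, where $g_s$ has bounded distortion. Hence $|g_sE|=o(|fY_s|)$ and $|Y_s\cap f^{-s}E|=o(|Y_s|)$, uniformly in $s$. By Lemma~\ref{lem:atc}, $\mu(Y_s\cap f^{-s}E)=o(\mu(Y_s))$. Finally $\sum_s\mu(Y_s)\le\mu(T)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reg}}
Suppose first that $z=c_k$, $k\ge1$, is not periodic. The component of $f^{-k}H_\ve$ containing $c$ is $B_{\delta(\ve)}$, where $\delta(\ve)\sim(\ve/A_0D_k)^{1/\ell}$. By Lemma~\ref{lem:atc}, it suffices to show that $v(\ve)=\mu(H_\ve)/u(\delta(\ve))\ge1$ tends to $1$. If $z\in\partial I$, then $I\cap f^{-k}H_\ve=B_{\delta(\ve)}$ and $v=1$.

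Otherwise, fix a large $K$, put $N=\ve^{-b}$, and apply \eqref{eq:decomp} with $T=H_{K\ve}$ and $E=H\cap\{R_H>N\}$. By Lemma~\ref{lem:growth}, $|Y_s|\le C_qs^{-q}$ for all $q$, so the terms with $s>N$ contribute $O(\ve^\infty)$. The sets $Y_s\cap f^{-s}E$ with $s\le N$ are pairwise disjoint, by the definition of $E$. They also lie in $B_{\delta(\ve)}$: the child times $s\ne k$ tend to infinity as $\ve\to0$, so \eqref{eq:child} and \eqref{LD} place these sets in $B_{o(\ve^{1/\ell})}$. With Lemma~\ref{lem:shortmu}, we obtain
\[
v(\ve)\le1+o(1)+\big(CK^{1/\ell-1}+o(1)\big)v(K\ve).
\]
So $v$ is bounded and $\limsup v\le(1-CK^{1/\ell-1})^{-1}$. Let $K\to\infty$.

Next let $z\in\orb(c)$ be periodic. Fix a small ball $T$ about $z$ containing no other point of $\orb(c)$. It has children, their times satisfy $c_s=z$, and $D_s$ grows geometrically along them. We have $Y_s\cap f^{-s}H_\ve=B_{\delta_s}$ with $\delta_s\sim(\ve/A_0D_s)^{1/\ell}$, uniformly in $s$. By \eqref{eq:decomp}, Lemma~\ref{lem:atc} and dominated convergence, $\mu(H_\ve)\sim u(\ve^{1/\ell})\sum_s(A_0D_s)^{-1/\ell}$. So $z$ is regular.

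Finally let $z\notin\orb(c)$ satisfy \eqref{eq:dioph}, and take $T=H_{K\ve}$. For small $\ve$, each child time satisfies $s\ge(K\ve)^{-\xi}$ or $D_s\ge(K\ve)^{1-\ell-\xi}$. By Lemma~\ref{lem:growth} and \eqref{eq:child}, $Y_s\cap f^{-s}H_\ve\subset B_{\delta_s}$ with $\delta_s\le C_{K,q}\min(\ve^{1+\xi/\ell},s^{-q})$ for all $q$. Thus $\sum_su(\delta_s)=o(\ve)=o(\mu(H_\ve))$. Since $\varphi_T$ has distortion $1+O(1/K)$ on $H_\ve$ and $K$ is arbitrary, $z$ is regular.

A point which fails \eqref{eq:dioph} for all $\xi$ satisfies $|c_n-z|<n^{-q}$ infinitely often, for every $q$. Such points form a set of Hausdorff dimension zero. \qed

\section{Survival estimates}\label{sec:surv}

Let $k_0\ge1$ be minimal such that $c$ has two preimages $c',c''\in I$ under $f^{k_0}$. Let $\mathcal E$ be the finite set consisting of $fc',\dots,f^{k_0-1}c'$ and the nonperiodic endpoints of $I$. Holes at these points will be reduced to holes at $c$ in Section~\ref{sec:complete}.

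In this section $z\notin\mathcal E$ is regular and $\theta=\theta(z)$. Fix $\gamma\in(0,1/4)$, with $\gamma<1-1/\lambda_z$ if $z$ is periodic. Construct $F$ with $\zeta=\gamma/4$. Take $V$ so small that:
\begin{itemize}
\item $\overline V$ contains no periodic point of $\orb(z)$;
\item the inverse branches $g',g''$ of $f^{k_0}$ through $c',c''$ map $\overline V$ into $I$;
\item $z\notin f^jg'(\overline V)=f^jg''(\overline V)$ for $1\le j<k_0$.
\end{itemize}
Write $H=H_\ve$, $H'=H_{(1-\gamma)\ve}$, $H''=H_{(1-2\gamma)\ve}$, $N=\lfloor\ve^{-b}\rfloor$ and $L=\lfloor\sqrt N\rfloor$. Then $N\mu(H)\to0$. By Lemma~\ref{lem:growth}, for small $\ve$,
\begin{equation}\label{eq:N}
f^NJ=I\quad\text{for every interval $J\subset I$ with }|J|\ge\ve^2 .
\end{equation}

\subsection{Long surviving branches}
We shall close up a long branch which avoids $H$ to a periodic orbit which avoids $H'$. A \emph{collar} is a component of $\overline H\setminus H'$ contained in $I$. Say that a closed interval $J$ \emph{leads to} $J'$ \emph{at cost} $D$ if, for some $q$, a closed subinterval of $J\cap S_q(H')$ is mapped onto $J'$ by $f^q$ with $|Df^q|\le D$. Costs multiply under concatenation.

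\begin{lemma}\label{lem:connect}
For small $\ve$, every collar leads to every closed interval $W\subset\overline V$ with $|W|\le\ve$ at cost $\ve^{-C}$.
\end{lemma}

\begin{proof}
The interior of the collar lies in $H^*$. By Lemma~\ref{lem:cells} and Proposition~\ref{prop:short}, it contains a cell $Q$ with $|Q|\ge\ve^{C_1}$, at least half of which has $R_H>N$. The order $q$ of $Q$ is at most $\ve^{-o(1)}$, by Lemma~\ref{lem:growth}. As $f^j$ is monotone on $Q$ for $j\le q$, the points of $Q$ which avoid $H$ at times $1,\dots,q-1$ form at most $q$ intervals. One of them has image of length $\gtrsim1/q$ under $f^q$. So the collar leads to an interval of length $\ve^{o(1)}$, at cost $C\ve^{-C_1}$.

Fix a small $\rho_0$, independent of $\ve$. An interval of length $\rho\in[\ve^{a/(2C_1+2)},\rho_0]$ contains a cell of length at least $\rho^{C_1}$ and order $q\le\rho^{-1/4}$. The points which meet $H$ before time $q$ have measure $\lesssim q\ve^a$, which is less than half the length of the cell. As before, the interval leads to one of length at least $\rho^{1/2}$, at cost $\rho^{-C_1-1}$. Repeating this, the collar leads to an interval $J$ with $|J|\ge\rho_0$, at cost $\ve^{-C}$.

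Take $n=n(\rho_0)$ with $f^nJ=I$, and let $O=\{z,\dots,f^nz\}$. For $x\in\overline V$, the points $g'x$ and $g''x$ do not both lie in $O$, since otherwise $x$ would be a periodic point of $\orb(z)$. By compactness, one of $g'W$, $g''W$, say $g'W$, is at distance $\gtrsim1$ from $O$. Any point which $f^n$ maps into $g'W$ then avoids $H$ at times $0,\dots,n+k_0-1$. So $J$ leads to $W$ at bounded cost.
\end{proof}

For a branch $X$, let $k(X)$ be the greatest number of consecutive times in $[0,\tau(X))$ at which some point of $X$ avoids $H$. Call $X$ \emph{surviving} if $k(X)=\tau(X)$. Consider the hypothesis
\begin{equation}\label{eq:hyp}
\mu(J)\le\Gamma e^{-\sigma n}\quad\text{for all $n\ge0$ and all intervals }J\subset S_n(H''),
\end{equation}
where $\Gamma\ge1$ and $\sigma\ge0$ may depend on $\ve$. The essential point of the next lemma is that its second bound does not involve $\Gamma$.

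\begin{lemma}\label{lem:trap}
Assume \eqref{eq:hyp}, and let $0\le\chi\le(1-\gamma)\min\{\sigma,\mu(H)\}$. Then, uniformly in $\Gamma,\sigma,\chi$,
\[
\sum_X|X|\,\tau(X)e^{\chi k(X)}\lesssim\Gamma,\qquad\sum_{X\ \mathrm{surviving},\ \tau(X)>L}|X|e^{\chi\tau(X)}=O(\ve^\infty).
\]
\end{lemma}

\begin{proof}
Let $X\in W$, $m=m_W$, and let $x\in X$ avoid $H$ at times $j,\dots,j+k(X)-1$. By \eqref{eq:N}, $|f^iW|<\ve^2$ for $i\le m-N$. So $f^jW\subset S_{k'}(H'')$, where $k'=\max\{0,k(X)-(\tau-m)-N\}$. As $|W|\lesssim\mu(W)\le\mu(f^jW)\le\Gamma e^{-\sigma k'}$ and $\chi N\to0$,
\begin{equation}\label{eq:run}
e^{\chi k(X)}\lesssim e^{\chi(\tau-m)}(\Gamma/|W|)^{1-\gamma}.
\end{equation}
Lemma~\ref{lem:growth} gives $(m+1)^q\le C_q|W|^{-\zeta}$. By Lemma~\ref{lem:families}(a),(b),
\begin{equation}\label{eq:sum}
\sum_X|X|\tau^qe^{\chi k(X)}\le C_q\Gamma\sum_W|W|^{\gamma-2\zeta}\le C_q'\Gamma .
\end{equation}

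We claim that for surviving $X$, \eqref{eq:run} holds with $\ve^{-C}$ in place of $\Gamma$. Then so does \eqref{eq:sum} for the sum over surviving branches, with $C$ independent of $q$, and the second bound follows from Markov's inequality.

If $|W|>\ve$, then $m\le N$ and the claim is clear. Otherwise let $k\ge0$ be the first time that $f^kW$ meets $H'$, and take $n$ from Lemma~\ref{lem:families}(c). If $k<n$, then $f^kW$ has a point outside $H$, since $X$ is surviving. If $k\ge n$, then $k\le n+C$ and $|f^kW|\gtrsim1$. In both cases $f^k\overline W$ contains a collar and $|Df^k|\lesssim|W|^{-1}$ on $W$. Also $m\le k+N$, by \eqref{eq:N}.

By Lemma~\ref{lem:connect}, $\overline W$ leads to itself. So there is a periodic orbit avoiding $H'$, fixed by some $f^P$ with $P\ge k$, on which $|Df^P|\lesssim\ve^{-C}/|W|$. Applying \eqref{eq:hyp} and \eqref{eq:holder} to shrinking intervals adjacent to this orbit gives $e^{\sigma P}\le|Df^P|$. Hence $e^{\chi m}\lesssim(\ve^{-C}/|W|)^{1-\gamma}$, as claimed.
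\end{proof}

\subsection{Blocks of the induced map}
Let $A=\{x\in V:f^jx\in H\text{ for some }0\le j<\tau_L(x)\}$ and $h=\lfloor\sqrt L\rfloor$. Let $A^-$ be the union of the $L$-cylinders contained in $A$. Let $A^+$ be the union of $\{\tau_L<\bt L-L^{3/4}\}$ and the $(L+h)$-cylinders which meet $A$.

\begin{lemma}\label{lem:block}
$\nu(A^-)\sim\nu(A^+)\sim\theta\bt L\mu(H)$.
\end{lemma}

\begin{proof}
If $z$ is periodic, then $H\cap f^{-p}H$ lies between two balls about $z$ of radius $(1+o(1))\ve/\lambda_z$. So regularity gives $\mu(H^*)\sim\theta\mu(H)$ in all cases. By Lemma~\ref{lem:shortmu}, the set $E=H\cap\{R_H>N\}$ also has measure $\sim\theta\mu(H)$.

By \eqref{eq:proj}, the mean number of visits to a set during $[0,\tau_L)$ is $\bt L$ times its $\mu$-measure. When $\tau_L\le N$ there is at most one visit to $E$, so \eqref{eq:burk} gives $\nu(A)\ge\bt L\mu(E)-O(\ve^\infty)$. The last visit to $H$ is either a visit to $H^*$ or, if $z$ is periodic, occurs during the last $p$ steps of $F$. So $\nu(A)\le\bt L\mu(H^*)+O(\mu(H))$.

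By Lemma~\ref{lem:growth}, an interval which is later mapped into an $h$-cylinder has length $\lesssim2^{-h/\ell}$. So each point of $A^+\setminus A^-$ has $\tau_L<\bt L-L^{3/4}$, or comes within $C2^{-h/\ell}$ of $\partial H$ before time $\tau_L$, or visits $H$ during the last $h$ of the $L$ steps of $F$. By \eqref{eq:burk} and \eqref{eq:holder}, the first two events have measure $O(\ve^\infty)$. The third has measure at most $\bt h\mu(H)$.
\end{proof}

\begin{proposition}\label{prop:surv}
Write $S_n=S_n(H)$. For small $\ve$, uniformly in $n$:
\begin{enumerate}
\item[(a)] $\mu(S_n)\gtrsim\exp(-(1+\gamma)\theta\mu(H)n)$;
\item[(b)] if \eqref{eq:hyp} holds and $\chi=(1-\gamma)\min\{\sigma,\theta\mu(H)\}$, then $\mu(S_n)\lesssim\Gamma^2\mu(H)^{-1}e^{-\chi n}$.
\end{enumerate}
Moreover, {\rm(c)} $\mu(S_n)\to e^{-\theta t}$ if $\ve\to0$ and $n\mu(H)\to t\in(0,\infty)$.
\end{proposition}

\begin{proof}
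(a) We argue as in the Lov\'asz local lemma. Let $G_k=\bigcap_{i<k}F^{-iL}(V\setminus A^+)$. There are $L-h$ symbols between those which determine $G_{k-1}$ and those which determine $F^{-kL}A^+$. By $\psi$-mixing,
\[
\nu(G_{k+1})\ge\nu(G_k)-(1+o(1))\nu(A^+)\nu(G_{k-1}).
\]
By induction, $\nu(G_{k+1})\ge(1-(1+o(1))\nu(A^+))\nu(G_k)$, uniformly in $k$. Since $G_k\subset S_n$ when $k(\bt L-L^{3/4})\ge n$,
\begin{equation}\label{eq:lower}
\nu(S_n)\ge(1-o(1))\exp(-(\theta+o(1))\mu(H)n).
\end{equation}
As $\bt\mu\ge\nu$, this proves (a).

(b) Put $w=e^{\chi\tau_L}1_{V\setminus A^-}$. An $L$-cylinder on which $w\ne0$ is made of surviving branches. If they all have $\tau\le L$, then $\chi\tau_L\le\chi N\to0$, so $e^{\chi\tau_L}=1+(1+o(1))\chi\tau_L$. Let $\Sigma$ be the second sum in Lemma~\ref{lem:trap}. By bounded distortion, the remaining cylinders contribute at most $2\sum_{j\ge1}\binom Lj(C\Sigma)^j=O(\ve^\infty)$ to $\int w\,d\nu$. Therefore $\int|w-1|\,d\nu=O(L\mu(H))$, and
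\[
\int w\,d\nu\le1-\nu(A^-)+(1+o(1))\chi\bt L+O(\ve^\infty)\le1-\tfrac12\gamma\theta\bt L\mu(H).
\]
By \eqref{eq:pert}, the products $w_l=\prod_{i<l}w\circ F^{iL}$ satisfy $\sum_{l\ge0}\int w_l\,d\nu\lesssim1/(L\mu(H))$.

Let $v=e^{\chi\tau}$ on surviving branches and $v=0$ elsewhere. The same splitting shows that $v_i=\prod_{i'<i}v\circ F^{i'}$ has integral at most $3$ for $i<L$.

Suppose $0\le j<\tau(x)$ and $f^jx\in S_n$. The times in $[j,j+n)$ consist of part of the first step of $F$, possibly followed by $lL+i$ complete steps, with $i<L$, and part of one more. Hence
\[
e^{\chi n}\le e^{\chi k(x)}\Big(1+\sum_{l\ge0}\sum_{i<L}w_l(Fx)\,v_i(F^{1+lL}x)\,e^{\chi k(F^{1+lL+i}x)}\Big).
\]
Sum over $j$ and integrate, using \eqref{eq:proj}. The four factors depend on consecutive disjoint blocks of symbols, so the integral of their product is at most a constant times the product of their integrals. The first bound of Lemma~\ref{lem:trap} now gives (b).

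(c) Let $\eta\in(0,1)$ and $k=\lfloor(1-\eta)n/\bt L\rfloor$. By the ergodic theorem, $\nu(\tau_{kL}>n)\to0$. So \eqref{eq:pert} with $w=1_{V\setminus A^-}$ gives $\limsup\nu(S_n)\le e^{-(1-\eta)\theta t}$. With \eqref{eq:lower}, we get $\nu(S_n)\to e^{-\theta t}$. For an ergodic measure $\mu$, a limit law for normalised hitting times under one probability $\nu\ll\mu$ holds under all of them \cite{Z}. This proves (c).
\end{proof}

\subsection{A bound from the critical orbit}

\begin{lemma}\label{lem:kappa}
Let $\kappa=\min\{\kappa_z(\ve/4),1/(2N)\}$. Then \eqref{eq:hyp} holds with $\Gamma=C$ and $\sigma=\kappa/C$, for some $C$ independent of $\ve$.
\end{lemma}

\begin{proof}
We may assume $V_0$ so small that $\log D_{s+1}\ge1$ whenever $s\ge1$ and $c_s\in V_0$. Put $n_0=n_z(\ve/4)$. Let $Z$ be a $1$-piece of order $m$ which meets $S_m(H'')$. The child times $s$ used to define $\omega(Z)$ add up to $m$. Each satisfies $s\le n_0+N$. Indeed, otherwise \eqref{eq:N} gives $|f^{n_0}Y_s|<\ve^2$, so $f^{n_0}Y_s\subset H''$, and all of $Z$ enters $H''$ before time $m$. Thus $s\le2\max(n_0,N)$ and $\log D_{s+1}\ge\kappa s$. So $\omega(Z)\ge e^{\kappa m}$, and Lemma~\ref{lem:pieces} gives $|Z|\le e^{-\kappa m/4\ell}$.

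Now let a branch $X$ meet $S_k(H'')$, where $1\le k\le\tau(X)$. Let $m<k$ be the last time with $f^mX\subset V$. Then $|X|\le e^{-\kappa m/4\ell}$. Ma\~n\'e's theorem and Lemma~\ref{lem:growth} also give $|X|\lesssim\lambda^{-(k-m)/\ell}$. Hence $|X|\lesssim e^{-\kappa k/C}$. Since $|DF|\ge2$, after enlarging $C$ we have $|DF|\ge e^{\kappa k/C}$ on $X$.

By Lemma~\ref{lem:cells}, an interval $J\subset S_n(H'')$ contains a cell $Q$ with $|Q|\gtrsim|J|^{C_1}$. Its order is at least $n-C$, since a bounded iterate of $V$ covers $I$. Apply Ma\~n\'e's theorem up to the first entry of $Q$ to $V$, and the last estimate to each later step of $F$. This gives $|Q|\lesssim e^{-\kappa n/C}$, and \eqref{eq:holder} finishes the proof.
\end{proof}

\section{Completion of the proofs under large derivatives}\label{sec:complete}

\subsection{Escape rates}
Let $z\notin\mathcal E$ be regular. Proposition~\ref{prop:surv}(a) gives $\eup(H)\le(1+\gamma)\theta\mu(H)$, and trivially $\elo(H)\le\sigma(H)$. For any $0\le\sigma<\sigma(H'')$, hypothesis \eqref{eq:hyp} holds with some $\Gamma$. So by Proposition~\ref{prop:surv}(b), for small $\ve$,
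\[
\elo(H_\ve)\ge(1-\gamma)\min\{\theta\mu(H_\ve),\sigma(H_{(1-2\gamma)\ve})\}.
\]
Divide by $\mu(H_\ve)$, use regularity, and let $\ve\to0$ and then $\gamma\to0$. This proves the upper bound in Theorem~\ref{thm:main} and \eqref{eq:main}. Under \eqref{eq:crit}, Lemma~\ref{lem:kappa} gives \eqref{eq:hyp} with $\Gamma$ bounded and $\sigma/\mu(H)\to\infty$. In that case, for all $n$,
\begin{equation}\label{eq:twosided}
e^{-(1+\gamma)\theta\mu(H)n}\lesssim\mu(S_n(H))\lesssim\mu(H)^{-1}e^{-(1-\gamma)\theta\mu(H)n},
\end{equation}
and so $\esc(z)=\theta$.

\subsection{Hitting times}
Note that $\mu(R_H>n)=\mu(S_n(H))$. For $\alpha=1$ the assertion of Theorem~\ref{thm:HTS} is Proposition~\ref{prop:surv}(c). For $\alpha>1$ it follows from \eqref{eq:twosided}.

For $\alpha<1$, put $\Phi(n)=1-\mu(S_n(H))$. Its increments $\mu(H\cap\{R_H>n\})$ decrease, and
\begin{equation}\label{eq:union}
\Phi(n)\le n\mu(H^*)+O(\mu(H)).
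\end{equation}
Let $n\to\infty$ with $n\mu(H)\to0$. By concavity and Proposition~\ref{prop:surv}(c), the lower limit of $\Phi(n)/(n\mu(H))$ is at least $(1-e^{-\theta t})/t$ for every $t>0$. So $\Phi(n)\sim\theta n\mu(H)$, as required.

\subsection{The remaining centres}
Let $z\in\mathcal E$. For some $k$, either $I\cap f^{-k}(c)=\{z\}$ or $I\cap f^{-k}(z)=\{c\}$. Replacing a hole by its full preimage changes neither its measure nor $\mu(S_n)$. So by Lemma~\ref{lem:atc} there are $\delta_\pm$ with $\mu(B_{\delta_\pm})\sim\mu(H_\ve)$ and
\[
\mu(S_n(B_{\delta_+}))\le\mu(S_n(H_\ve))\le\mu(S_n(B_{\delta_-}))\quad\text{for all }n.
\]
The point $c\notin\mathcal E$ is regular and satisfies \eqref{eq:crit}. Hence $\esc(z)=L_{\alpha,t}(z)=1=\theta(z)$, and \eqref{eq:main} holds since $\sigma\ge\elo$. This proves Theorem~\ref{thm:main}, the first part of Theorem~\ref{thm:HTS}, and the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem~\ref{thm:iff}. \qed

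\begin{remark}\label{rem:irr}
Regularity cannot simply be omitted from Theorem~\ref{thm:HTS}. Let $z\notin\orb(c)$ be periodic, with $\liminf\frac1n\log|c_n-z|=-\infty$. If $L_{1,t}(z)=1-1/\lambda_z$ for all $t$, then \eqref{eq:union} gives $\mu(H\cap f^{-p}H)\le(\lambda_z^{-1}+o(1))\mu(H)$, and so $\mu(H_\ve)\le\ve^{1-o(1)}$. But for $\ve=2|c_n-z|$ we have $\mu(H_\ve)\gtrsim(\ve\|Df\|_\infty^{-n})^{1/\ell}$, a contradiction. An example is the interior fixed point of the quadratic map with kneading sequence $RLLLR^{n_1}LR^{n_2}L\cdots$, where $n_j$ grows fast enough.
\end{remark}

\section{Necessity of large derivatives}\label{sec:converse}

We now drop \eqref{LD}. Let $\mu$ be an ergodic acip with positive Lyapunov exponent. Assume that $\esc(c)=1$, or that $L_{1,t}(c)=1$ for all $t>0$. We prove \eqref{LD}, which completes Theorems~\ref{thm:iff} and \ref{thm:HTS}. By Ma\~n\'e's theorem we may assume that $c$ is recurrent.

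\subsection{An inducing scheme in the principal nest}
We use Ledrappier's unstable manifold theorem \cite{L}; see also \cite{D}. It implies that, along almost every backward orbit $(x_0,x_{-1},\dots)$ in the natural extension, some neighbourhood of $x_0$ pulls back univalently for all time. So $\varphi_T>0$ in Lemma~\ref{lem:decomp} for some interval $T\subset I$, and the density of $\mu$ is bounded below on $I$. As $T$ contains a preimage of $c$, we also have $\varphi_{B_\delta}>0$ for all small $\delta$.

Let $I_0$ be a small symmetric nice interval about $c$, obtained from a periodic orbit. Let $I_{n+1}$ be the first return domain of $I_n$ containing $c$, and write $I_n=B_{\rho_n}$. Every child of $I_n$ lies in $I_{n+1}$. We have $\rho_n\to0$, since otherwise the return times would be bounded and $\bigcap I_n$ would be a periodic interval.

The forward images of $\partial I_1$ avoid $I_0$, so we may define good times and $F$ as in Section~\ref{sec:induce}, with $(V_0,V)=(I_0,I_1)$. Since $\varphi_{I_0}>0$, the ergodic theorem in the natural extension shows that good times have positive lower density almost everywhere. They are exactly the times $\tau_k$. The inverse branches of $F$ map $I_0$ into $I_1$, so they contract the hyperbolic metric of $I_0$ uniformly. Thus $F$ is Gibbs--Markov with $\bt<\infty$, and \eqref{eq:proj} and \eqref{eq:pert} hold. Since $\tau\ge0$, for each $\eta>0$ the measure $\nu(\tau_k\le(\bt-\eta)k)$ decays exponentially in $k$.

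For $n\ge2$, let $A_n$ be the set of $x\in V$ which visit $I_n$ during $[0,\tau(x))$. The interval $I_n$ is a pullback of $V$ containing $c$. For a branch $X$ and $j<\tau(X)$, the interval $f^jX$ is a pullback of $V$ not containing $c$, so it lies in $I_n$ or is disjoint from it. Hence $A_n$ is a union of branches. By niceness it is also a union of first entry domains of $I_n$, up to a null set. We claim that
\begin{equation}\label{eq:An}
\nu(A_n)\ge(1-o(1))\bt\mu(I_n).
\end{equation}
Indeed, by \eqref{eq:pert} with $L=1$, the set which avoids $A_n$ for $k$ steps of $F$ has measure at least $\frac12\exp(-(1+o(1))\nu(A_n)k)$. Removing the much smaller set $\{\tau_k\le(\bt-\eta)k\}$ gives $\eup(I_n)\le(1+o(1))\nu(A_n)/(\bt-\eta)$. This proves \eqref{eq:An} if $\esc(c)=1$.

Under the other assumption, take $k=\lceil t/((\bt-\eta)\mu(I_n))\rceil$. By \cite{Z} and a union bound, $1-e^{-t}\le k\nu(A_n)+o(1)$. Letting $n\to\infty$ and then $t,\eta\to0$ gives \eqref{eq:An} again.

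\subsection{Decay of geometry}
Let $s$ be the return time of $I_{n+1}$ to $I_n$. Suppose $f^jx\in I_{n+1}$ with $j<\tau(x)$. Then $j+s<\tau(x)$. For otherwise $f^{\tau-j}I_{n+1}$ would lie in a pullback of $V$ which meets $V$, and so in $V$. The pullback of $V$ along the orbit of $x$ would then contain $c$ at time $j$, although $\tau$ is good.

So the last visit to $I_n$ during $[0,\tau)$ is never a visit to $I_{n+1}$. By \eqref{eq:proj},
\[
\nu(A_n)\le\bt\big(\mu(I_n)-\mu(I_{n+1})\big).
\]
With \eqref{eq:An}, this gives $\mu(I_{n+1})=o(\mu(I_n))$. Since $\rho_n\lesssim\mu(I_n)$, we have $\rho_n\le\rho_{n-1}/2$ infinitely often.

The first entry branches to $I_n$ extend univalently onto $I_{n-1}$, so for such $n$ they have universally bounded distortion. Counting only first entries in \eqref{eq:proj},
\[
\bt\mu(I_{n+1})\gtrsim\frac{\rho_{n+1}}{\rho_n}\nu(A_n)\gtrsim\frac{\rho_{n+1}}{\rho_n}\mu(I_n).
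\]
If $n$ is large, this gives $\rho_{n+1}\le\rho_n/2$, so the estimate applies again. Hence $\rho_{n+1}/\rho_n\to0$.

Finally let $\rho_{n+1}\le\delta<\rho_n$, and suppose $f^s(B_{\delta'})\subset B_\delta$ with $s\ge1$ minimal. The children of $I_n$ lie in $I_{n+1}\subset B_\delta$, so by minimality $B_{\delta'}$ lies in a child of $I_n$ of time $s$. Koebe applied to $g_s$ gives $\delta'^\ell\lesssim(\delta/\rho_n)\rho_{n+1}^\ell$; this is trivial if $\delta>\rho_n/2$. Therefore $\delta'/\delta\lesssim(\rho_{n+1}/\rho_n)^{1/\ell}\to0$. By Lemma~\ref{lem:equiv}, $f$ satisfies \eqref{LD}. \qed

\begin{thebibliography}{BRSS}

\bibitem[AD]{AD} J.~Aaronson, M.~Denker, \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. \textbf{1} (2001), 193--237.

\bibitem[BF]{BF} D.~Bansard-Tresse, J.M.~Freitas, \emph{Inducing techniques for quantitative recurrence and applications to Misiurewicz maps and doubly intermittent maps}, arXiv:2303.17320.

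\bibitem[BL]{BL} A.M.~Blokh, M.Yu.~Lyubich, \emph{Measurable dynamics of S-unimodal maps of the interval}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991), 545--573.

\bibitem[BDT]{BDT} H.~Bruin, M.F.~Demers, M.~Todd, \emph{Hitting and escaping statistics: mixing, targets and holes}, Adv. Math. \textbf{328} (2018), 1263--1298.

\bibitem[BRSS]{BRSS} H.~Bruin, J.~Rivera-Letelier, W.~Shen, S.~van Strien, \emph{Large derivatives, backward contraction and invariant densities for interval maps}, Invent. Math. \textbf{172} (2008), 509--533.

\bibitem[BY]{BY} L.A.~Bunimovich, A.~Yurchenko, \emph{Where to place a hole to achieve a maximal escape rate}, Israel J. Math. \textbf{182} (2011), 229--252.

\bibitem[DHY]{DHY} C.~Davis, N.~Haydn, F.~Yang, \emph{Escape rate and conditional escape rate from a probabilistic point of view}, arXiv:2006.06112.

\bibitem[DT1]{DT1} M.F.~Demers, M.~Todd, \emph{Asymptotic escape rates and limiting distributions for multimodal maps}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1656--1705.

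\bibitem[DT2]{DT2} M.F.~Demers, M.~Todd, \emph{A trichotomy for hitting times and escape rates for a class of unimodal maps}, arXiv:2309.09624.

\bibitem[D]{D} N.~Dobbs, \emph{On cusps and flat tops}, arXiv:0801.3815.

\bibitem[FP]{FP} A.~Ferguson, M.~Pollicott, \emph{Escape rates for Gibbs measures}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 961--988.

\bibitem[FFT]{FFT} A.C.M.~Freitas, J.M.~Freitas, M.~Todd, \emph{Hitting time statistics and extreme value theory}, Probab. Theory Related Fields \textbf{147} (2010), 675--710.

\bibitem[HY]{HY} N.~Haydn, F.~Yang, \emph{Local escape rates for $\phi$-mixing dynamical systems}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2854--2880.

\bibitem[KL]{KL} G.~Keller, C.~Liverani, \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009), 519--534.

\bibitem[L]{L} F.~Ledrappier, \emph{Some properties of absolutely continuous invariant measures on an interval}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 77--93.

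\bibitem[LS]{LS} H.~Li, W.~Shen, \emph{On non-uniform hyperbolicity assumptions in one-dimensional dynamics}, arXiv:0911.0464.

\bibitem[LM]{LM} M.~Lyubich, J.~Milnor, \emph{The Fibonacci unimodal map}, J. Amer. Math. Soc. \textbf{6} (1993), 425--457.

\bibitem[MS]{MS} W.~de Melo, S.~van Strien, \emph{One-dimensional dynamics}, Springer, Berlin, 1993.

\bibitem[PU]{PU} M.~Pollicott, M.~Urba\'nski, \emph{Open conformal systems and perturbations of transfer operators}, Lecture Notes in Math. \textbf{2206}, Springer, 2018.

\bibitem[PR]{PR} F.~Przytycki, J.~Rivera-Letelier, \emph{Statistical properties of topological Collet--Eckmann maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 135--178.

\bibitem[RS]{RS} J.~Rivera-Letelier, W.~Shen, \emph{Statistical properties of one-dimensional maps under weak hyperbolicity assumptions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{47} (2014), 1027--1083.

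\bibitem[S]{S} W.~Shen, \emph{On stochastic stability of non-uniformly expanding interval maps}, Proc. London Math. Soc. \textbf{107} (2013), 1091--1134.

\bibitem[Z]{Z} R.~Zweim\"uller, \emph{Mixing limit theorems for ergodic transformations}, J. Theoret. Probab. \textbf{20} (2007), 1059--1071.

\end{thebibliography}
\end{document}
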